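\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Cent}{\mathrm{Cent}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\case}[1]{\smallskip\noindent\underline{#1}}

\begin{document}

\begin{center}
{\large\textbf{Fixed subgroups of arbitrary automorphisms\\ of large-type Artin groups}}
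\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We describe the fixed subgroup of every automorphism of a large-type Artin group $A_\Gamma$. When $\Gamma$ is connected with $n\geq 3$ vertices and $e$ edges, this subgroup is an Artin group of rank at most $2e-n+2$, and the bound is optimal. This answers a question of Jones and Vaskou. For arbitrary $\Gamma$, all fixed subgroups are finitely generated exactly when no component of $\Gamma$ is an even edge, and we again find the optimal bound on their rank. Along the way we prove Jones' conjecture that all large-type Artin groups are chunk-rigid.
\end{abstract}

\tableofcontents

\section{Introduction}

To an automorphism $\gamma$ of a group $G$ one associates its \emph{fixed subgroup}
$$\Fix(\gamma)=\{g\in G \mid \gamma(g)=g\}.$$
The model result on these subgroups is due to Bestvina and Handel: in a free group of rank $n$, none of them needs more than $n$ generators \cite{BH92}. There are analogues for free products \cite{CT,Syk}, and finite generation persists in many relatively hyperbolic groups \cite{MO}. It fails in many generalised Baumslag--Solitar groups \cite{JL}.

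Our subject is Artin groups. Take a finite simplicial graph $\Gamma$ in which each edge $st$ carries a coefficient $m_{st}\geq 2$. The \emph{Artin group} $A_\Gamma$ is generated by $V(\Gamma)$, with one relation $sts\cdots=tst\cdots$ for each edge, both sides having $m_{st}$ letters. It is \emph{large-type} if all coefficients are at least $3$. The \emph{rank} of an Artin group is the least number of vertices of a graph defining it. An induced subgraph $\Gamma'$ generates a copy of $A_{\Gamma'}$ \cite{vdL}, whose conjugates are called \emph{parabolic subgroups}. We write $A_4=\langle x,y\mid xyxy=yxyx\rangle$.

Crisp computed the subgroups fixed by graph automorphisms \cite{Cri00}. Jones and Vaskou \cite{JV} then treated, for large-type $\Gamma$ with $n$ vertices, the group $\Aut_\Gamma(A_\Gamma)$ generated by the conjugations, the graph automorphisms, and the \emph{global inversion} $\iota$, which inverts each standard generator. They showed that its elements fix Artin groups of rank at most $n^2-2n+2$, and they listed the isomorphism types that occur. The index of $\Aut_\Gamma(A_\Gamma)$ in $\Aut(A_\Gamma)$ is often infinite. They therefore asked whether, for $\Gamma$ connected and $n\geq 3$, the fixed subgroups of \emph{all} automorphisms are finitely generated, have bounded rank, and are Artin groups \cite[Question 1.5]{JV}. We answer all three questions positively.

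\begin{theorem}\label{thmMain}
Let $A_\Gamma$ be a large-type Artin group, where $\Gamma$ is connected with $n\geq 3$ vertices, and let $\gamma\in\Aut(A_\Gamma)$. Set $\beta(\Gamma)=2|E(\Gamma)|-n+2$.
\begin{enumerate}
\item The subgroup $\Fix(\gamma)$ is an Artin group, and
$$\rk(\Fix(\gamma))\leq\beta(\Gamma)\leq n^2-2n+2.$$
Some automorphism attains $\beta(\Gamma)$ whenever the odd edges connect all the vertices of $\Gamma$.
\item If $\Gamma$ has no separating vertex, then $\Fix(\gamma)$ is isomorphic to one of
$$\Z\times F,\qquad A_4,\qquad A_{\Gamma'}*F,$$
where $F$ is a (possibly trivial) free group and $\Gamma'$ is a (possibly empty) induced subgraph of $\Gamma$.
\item In general, $\Fix(\gamma)$ is built from finitely many groups on this list by amalgamating along standard generators.
\item In particular, the fixed subgroups of $A_\Gamma$ fall into finitely many isomorphism types.
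\end{enumerate}
\end{theorem}

Theorems \ref{thmBlock} and \ref{thmGeneral} give more precise descriptions. The list in point 2 is the list of \cite{JV}. It no longer suffices when there is a separating vertex (Example \ref{exNew}). Unlike \cite{JV}, we do not give explicit bases of the free groups that occur.

We also settle the remaining large-type Artin groups. Here the quadratic bound has to be replaced by a cubic one.

\begin{theorem}\label{thmAll}
Let $A_\Gamma$ be any large-type Artin group, where $\Gamma$ has $n$ vertices. If some component of $\Gamma$ is a single even edge, then some fixed subgroup is not finitely generated. Otherwise every fixed subgroup is an Artin group of rank at most
$$\max_{1\leq k\leq n}\,(n-k+1)(k^2-2k+2),$$
and this bound is attained for every $n$.
\end{theorem}

The main obstacle is that the automorphisms of large-type Artin groups were not understood in general. A vertex or an edge of a connected graph is \emph{separating} if deleting its vertices disconnects the graph. A \emph{chunk} of $\Gamma$ is a maximal connected induced subgraph without separating vertices or edges. Jones conjectured that large-type Artin groups are \emph{chunk-rigid}: isomorphisms preserve the parabolic subgroups coming from chunks, and these have finite outer automorphism groups, except for even edges \cite{Jon24,Jon26}. This refines part of a conjecture of Crisp \cite{Cri05}. It was known for triangle-free graphs \cite{Cri05}, for complete graphs \cite{Vas23}, for graphs admitting a twistless hierarchy terminating in twistless stars \cite{HOV}, and when all coefficients are at least $6$ \cite{BMV}. We prove it in general.

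\begin{theorem}\label{thmRigid}
Let $\phi\colon A_\Gamma\to A_\Lambda$ be an isomorphism of large-type Artin groups, where $\Gamma$ and $\Lambda$ are connected with at least $3$ vertices. There is a sign $\eps=\pm1$ with the following property. For each chunk $C$ of $\Gamma$ with at least $3$ vertices, there is a unique pair formed by an element $g_C\in A_\Lambda$ and a label-preserving isomorphism $\sigma_C$ from $C$ onto a chunk of $\Lambda$, such that
$$\phi(s)=g_C\,\sigma_C(s)^{\eps}\,g_C^{-1}\qquad\text{for all }s\in V(C).$$
\end{theorem}

\begin{corollary}\label{corRigid}
Every large-type Artin group is chunk-rigid. If $\Gamma$ is connected, with at least $3$ vertices and no separating vertex or edge, then $\Aut(A_\Gamma)=\Aut_\Gamma(A_\Gamma)$.
\end{corollary}

Consequently, Jones' theorems on chunk-rigid groups become unconditional. For instance, if $A_\Gamma$ is large-type then $\Out(A_\Gamma)$ satisfies the Tits alternative \cite{Jon26}, and it is of type VF when $\Gamma$ is connected \cite{Jon24}.

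Let us explain the strategy. As in \cite{JV}, we study $\Fix(\gamma)$ through a space on which $\gamma$ also acts. The Deligne complex cannot serve for all automorphisms \cite[Theorem 1.6]{JV}, so we replace it. When $\Gamma$ has no separating vertex, we glue the Deligne complexes of the chunks along single points, and Theorem \ref{thmRigid} makes the result invariant under all of $\Aut(A_\Gamma)$. To handle separating vertices we use a tree of cylinders in the sense of Guirardel and Levitt \cite{GL}. Retractions show that the fixed subtree has a tree as its quotient, which is why Artin groups appear. The rank is controlled by the kernel of a height function, which splits as a free product.

For Theorem \ref{thmRigid} we follow \cite{Cri05,BMV,HOV} in studying cycles of standard trees. Singling out cycles by a minimality property is an idea of Crisp, and Gauss--Bonnet arguments for such cycles appear in \cite{BMV}. The new point is to keep only the cycles that are not sums of shorter cycles in homology. Isomorphisms preserve them, a curvature count controls them even when the coefficients equal $3$, and there are enough of them to recover each chunk.

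For free groups, the Bestvina--Handel bound extends to sets of automorphisms \cite{DV}. We do not address the corresponding problem here.

\begin{question}
Does Theorem \ref{thmMain} hold for the subgroup fixed by an arbitrary set of automorphisms?
\end{question}

The paper is organised as follows. Section \ref{secPrelim} collects preliminaries, and Section \ref{secDihedral} deals with dihedral parabolic subgroups. Section \ref{secBlock} treats graphs without separating vertices, and Section \ref{secGeneral} proves Theorems \ref{thmMain} and \ref{thmAll}. Theorem \ref{thmRigid} is proved in Section \ref{secRigid}, and its proof depends only on Section \ref{secPrelim}.

\section{Preliminaries}\label{secPrelim}

Unless stated otherwise, $A=A_\Gamma$ is large-type and $\Gamma$ is connected with $n\geq3$ vertices. We write $\varphi_g$ for conjugation by $g$, and $\Cent(g)$ for the centraliser of $g$. The \emph{height} $ht\colon A\to\Z$ sends every standard generator to $1$. For an edge $st$, the conjugates of $A_{st}=\langle s,t\rangle$ are called \emph{dihedral parabolic subgroups}. Put $\Delta_{st}=sts\cdots$, with $m_{st}$ letters. The centre of $A_{st}$ is generated by $z_{st}=\Delta_{st}$ if $m_{st}$ is even, and by $z_{st}=\Delta_{st}^2$ if $m_{st}$ is odd. Cyclic groups and free groups are allowed to be trivial.

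\subsection{The Deligne complex}

The \emph{Deligne complex} $X_\Gamma$ is the geometric realisation of the poset of left cosets of the subgroups $\{1\}$, $\langle s\rangle$ and $A_{st}$. Its vertices are written $gv_\emptyset$, $gv_s$ and $gv_{st}$, and have \emph{type} $0$, $1$ and $2$ respectively. The cone $K_\Gamma$ over the barycentric subdivision $\Gamma_{bar}$, with apex $v_\emptyset$, is a strict fundamental domain. With the Moussong metric, $X_\Gamma$ is CAT(0) \cite{CD}. We will use that an elliptic isometry of a complete CAT(0) space fixes a point in each non-empty closed convex set that it preserves.

\begin{lemma}\label{lemFacts}
\begin{enumerate}
\item \cite[Lemma 6]{AS} The link of $v_{st}$ has girth at least $4m_{st}$.
\item \cite[Lemmas 7 and 8]{Cri05} Let $r$ be a conjugate of a standard generator. All non-trivial powers of $r$ have the same fixed set $T_r$, called a \emph{standard tree}. It is a tree whose edges join vertices of types $1$ and $2$ and have stabiliser $\langle r\rangle$. Each dihedral parabolic subgroup fixes exactly one point. The centraliser of $s$ in $A_{st}$ is $\langle s,z_{st}\rangle$.
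\item \cite[Lemma 4.5, Remark 4.6]{MP}, \cite[Remark 4.16]{JV} We have $\Cent(s)=\langle s\rangle\times F_s$, where $F_s$ is free of rank
$$1+\sum_{t\in O_s}(\deg t-1),$$
and $O_s$ is the set of vertices joined to $s$ by a path of odd edges.
\end{enumerate}
\end{lemma}

The rank in point 3 is an Euler characteristic count. The group $\Cent(s)/\langle s\rangle$ acts on $T_s$ with infinite cyclic stabilisers at type $2$ vertices and trivial stabilisers elsewhere. The quotient has one type $1$ vertex, of valence $\deg t$, for each $t\in O_s$. Note that $\rk(F_s)\leq\beta(\Gamma)-1$, with equality if $O_s=V(\Gamma)$.

Point 2 has several consequences that we use freely. Distinct standard trees share at most one point, and it has type $2$. Distinct dihedral parabolic subgroups intersect trivially or in some $\langle r\rangle$. A conjugate of a standard generator that lies in $A_{st}$ fixes an edge at $v_{st}$, so it is conjugate in $A_{st}$ to $s$ or $t$.

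\begin{lemma}\label{lemCommute}
Let $r$ and $r'$ be conjugates of standard generators. If $r'$ commutes with $r^k$ for some $k\neq0$, then $r=r'$.
\end{lemma}

\begin{proof}
The element $r'$ preserves $T_r$, so it commutes with $r$ and fixes a point of $T_r$. If $r\neq r'$, this point has type $2$, and we may assume that $r=s$ and $r'\in A_{st}$. The centralisers $\langle s,z_{st}\rangle$ and $\langle r',z_{st}\rangle$ then coincide, so $r'=s^{\pm1}z_{st}^j$ for some $j$. Since $ht(z_{st})\geq4$, this forces $r'=s$.
\end{proof}

\subsection{Reflections, chunks and blocks}

An \emph{even leaf} is an edge with even coefficient and an endpoint of valence one, called its \emph{tip}. A \emph{reflection} is a conjugate of a standard generator that is not the tip of an even leaf. Let $\chi\colon A\to\Z$ send these tips to $-1$ and the other standard generators to $1$. Thus $\chi=ht$ if there are no even leaves.

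\begin{lemma}[Vaskou]\label{lemSign}
Let $\phi\colon A_\Gamma\to A_\Lambda$ be as in Theorem \ref{thmRigid}. Then $\phi$ induces a bijection between dihedral parabolic subgroups. Moreover, there is a \emph{sign} $\eps=\pm1$ such that $r\mapsto\phi(r)^\eps$ is a bijection between reflections, and $\chi\circ\phi=\eps\chi$.
\end{lemma}

\begin{proof}
The first statement is \cite[Corollary 4.18]{Vas22}. We deduce the rest (compare \cite[Theorem F]{Vas22}). The subgroups generated by reflections are exactly the non-trivial intersections of two distinct dihedral parabolic subgroups. Indeed, every reflection is conjugate to a vertex of valence at least two, whereas the standard tree of the tip of an even leaf has only one type $2$ vertex. So if $s\in V(\Gamma)$ is a reflection, then $\phi(s)^{\eps_s}$ is a reflection for some $\eps_s=\pm1$.

Let $s$ and $t$ be adjacent reflections. The element $\phi(z_{st})$ generates the centre of a dihedral parabolic subgroup, so it has non-zero height. As $z_{st}$ is a power of $st$, we get $\eps_s=\eps_t$. By connectedness, all the $\eps_s$ have a common value $\eps$.

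Finally, the conjugates of even leaves are the dihedral parabolic subgroups that are not generated by reflections, and their centres lie in $\ker\chi$. Hence if $st$ is an even leaf with tip $s$, then $\chi(\phi(s))=-\chi(\phi(t))=-\eps$.
\end{proof}

A \emph{block} of $\Gamma$ (a \emph{big chunk} in \cite{JMS}) is a maximal connected induced subgraph without separating vertices. The following facts follow by repeatedly cutting along separating vertices and edges.
\begin{itemize}
\item The incidence graph of blocks and separating vertices is a tree, and $\beta(\Gamma)-1=\sum_B(\beta(B)-1)$, where $B$ runs over the blocks. A single edge has $\beta=2$.
\item If $\Gamma$ has no separating vertex, then each chunk has at least $3$ vertices, the incidence graph of chunks and edges is a tree, and $n-2=\sum_C(|V(C)|-2)$.
\item Each cycle without chords lies in a chunk, and $H_1(\Gamma)=\bigoplus_C H_1(C)$.
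\end{itemize}
Both incidence trees give decompositions of $A$ as trees of parabolic subgroups.

\subsection{Connections with fixed subgroups}

Following \cite{JV}, an action of $\Aut(A)$ on a space with an $A$-action is \emph{compatible} if $\varphi_g$ acts as $g$. Then
$$\gamma\cdot gx=\gamma(g)(\gamma\cdot x)\qquad\text{and}\qquad\Stab(\gamma\cdot x)=\gamma(\Stab(x)).$$
So $\Fix(\gamma)$ commutes with $\gamma$ and preserves its fixed set. If the space is a tree and $\gamma$ is hyperbolic, then $\Fix(\gamma)$ acts by translations on the axis of $\gamma$. Replacing $\gamma$ by $\varphi_g^{-1}\gamma\varphi_g$ only conjugates $\Fix(\gamma)$, and we do this freely in order to move a fixed point into a fundamental domain.

\begin{theorem}[{\cite{CT}, \cite{Syk}}]\label{thmKurosh}
Let $\gamma$ be an automorphism of $H_1*\dots*H_q$ that sends each non-cyclic factor onto a conjugate of a non-cyclic factor, all factors being infinite. Take a Kurosh decomposition $\Fix(\gamma)=F*L_1*\dots*L_j$, where $F$ is free and the $L_i$ represent the non-trivial intersections of $\Fix(\gamma)$ with conjugates of the factors. Then $j+\rk(F)\leq q$.
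\end{theorem}

The next notion will allow us to amalgamate fixed subgroups without leaving the class of Artin groups.

\begin{definition}
A subset $\Sigma$ of a subgroup $G\leq A$ is an \emph{adapted generating set} if it is the standard generating set of an Artin presentation of $G$, and every reflection in $G$ is conjugate in $G$ to an element of $\Sigma$.
\end{definition}

A free abelian subgroup $G$ contains at most one reflection $r$, by Lemma \ref{lemCommute}, and then $G=\langle r\rangle\times(G\cap\ker\chi)$. So it has an adapted basis.

\section{Fixed Subgroups in Dihedral Parabolic Subgroups}\label{secDihedral}

Most of the next result is contained in \cite{Jon23,JV}. The new case is that of even leaves, which admit automorphisms not considered there.

\begin{proposition}\label{propDihedral}
Let $\gamma\in\Aut(A)$ have sign $\eps$ and preserve $D=A_{st}$. Put $G=\Fix(\gamma)\cap D$.
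\begin{enumerate}
\item The group $G$ is $D$, or is free abelian of rank at most $2$, or is free of rank $2$. It has an adapted generating set with at most two elements.
\item Suppose that $\eps=-1$. If $st$ is not an even leaf, or if $\gamma$ inverts a reflection of $D$, then $G$ is cyclic.
\item If $\gamma$ acts on $D$ as $\varphi_{s^k}\iota$, then $G=\{1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The description of $\Out(D)$ in \cite{GHMR} shows that it acts faithfully on $H_1(D)$. If $st$ is not an even leaf, then $\gamma(s)^\eps$ and $\gamma(t)^\eps$ are conjugate in $D$ to standard generators. So $\gamma|_D$ is a product of a conjugation, a graph automorphism and, when $\eps=-1$, the inversion. For such automorphisms, \cite[Theorems 3.5 and 3.7]{JV} show that $G$ is $D$ or free abelian of rank at most $2$, and is cyclic if $\eps=-1$. The same theorems show that a finite order automorphism $\varphi_g\iota$ fixes only the identity. As $\varphi_{s^k}\iota$ is an involution, this proves point 3.

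Now let $st$ be an even leaf with tip $s$, and write $m_{st}=2k$. With $x=st$ and $z=x^k$, we have $D=\langle x,t\mid tzt^{-1}=z\rangle$. The group $\Aut(D)$ acts compatibly on the Bass--Serre tree $T$ of this HNN extension \cite[Proposition 3.12]{JV}. Vertex stabilisers are conjugates of $\langle x\rangle$, and all edge stabilisers equal $\langle z\rangle$. There is one orbit of edges, and we orient it so that conjugates of $t$ translate forwards by one edge. Since $\gamma(t)$ is conjugate in $D$ to $t^\eps$, the orientation is preserved by $\gamma$ exactly when $\eps=1$.

\case{Case 1: $\gamma$ is hyperbolic.} Then $G$ acts by translations on a line, with central kernel. So it is free abelian of rank at most $2$. No conjugate of $t$ is inverted by $\gamma$, since otherwise $\gamma$ would reverse its axis and have a fixed point.

\case{Case 2: $\gamma$ is elliptic and $\eps=-1$.} No edge is fixed pointwise, so $\gamma$ fixes a single point. The group $G$ stabilises this point and is therefore cyclic.

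\case{Case 3: $\gamma$ is elliptic, $\eps=1$ and $\gamma(z)=z$.} Then $\gamma$ is trivial on $H_1(D)$, so $\gamma|_D$ is conjugation by an elliptic element. Its centraliser is $D$ or is cyclic \cite[Proposition 3.15]{JV}.

\case{Case 4: $\gamma$ is elliptic, $\eps=1$ and $\gamma(z)=z^{-1}$.} The stabiliser of a point of the fixed tree $T^\gamma$ is cyclic and contains $z$, so $\gamma$ inverts it. Hence $G$ acts freely on $T^\gamma$, and we may assume that $T^\gamma$ contains an edge $e$. If $ge$ is also fixed, then $g^{-1}\gamma(g)=z^j$ for some $j$. Multiplying $g$ by a power of $z$, we can arrange that $j\in\{0,1\}$. If $g$ and $g'$ give the same $j$, then $g'g^{-1}\in G$. So $T^\gamma/G$ has at most two edges. Either $G$ is cyclic, or $T^\gamma/G$ is a rose whose two oriented petals give a basis of $G$. A reflection in $G$ translates forwards by one edge, so it is conjugate in $G$ to one of these basis elements.
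\end{proof}

\section{Fixed Subgroups without Separating Vertices}\label{secBlock}

Throughout this section $\Gamma$ has no separating vertex, so that $\chi=ht$. We fix $\gamma\in\Aut(A)$, of sign $\eps$, and write $G=\Fix(\gamma)$.

\begin{theorem}\label{thmBlock}
The group $G$ has an adapted generating set with at most $\beta(\Gamma)$ elements. Moreover:
\begin{enumerate}
\item If $\eps=1$, then $G$ is isomorphic to $\Z\times F$, $A_4$ or $A_{\Gamma'}*F$, with $F$ free and $\Gamma'$ an induced subgraph.
\item If $\eps=-1$, then $G$ is free of rank at most $|E(\Gamma)|-1\leq\beta(\Gamma)-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the action on the complex $\widehat X$ constructed below. If $\gamma$ is hyperbolic, apply Lemma \ref{lemHyperbolic}. If its fixed set is a single type $2$ vertex, then $G$ stabilises that vertex and we apply Proposition \ref{propDihedral}. The other elliptic automorphisms are covered by Lemmas \ref{lemShift} and \ref{lemNoShift} when $\eps=1$, and by Lemma \ref{lemInversion} when $\eps=-1$. In the latter case $G$ contains no reflection, so any basis is adapted.
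\end{proof}

\subsection{A compatible action}

Let $\mathcal S$ be the Bass--Serre tree of the decomposition of $A$ along chunks $C$ and edges $e$. Its vertices are the cosets $gA_C$ and $gA_e$. The neighbours of $gA_C$ are exactly the type $2$ vertices of a copy $gX_C$ of the Deligne complex of $A_C$. We obtain $\widehat X$ by gluing all these copies along their type $2$ vertices, in the pattern given by $\mathcal S$. The vertices of $\widehat X$, by increasing type, are
$$(g,C),\qquad (g\langle s\rangle,C)\ \text{ with }s\in V(C),\qquad gA_e.$$
As a tree of CAT(0) complexes glued along points, $\widehat X$ is CAT(0). It has finitely many shapes, so its simplicial isometries are elliptic or hyperbolic \cite[Chapter II.6]{BrH}.

Let $g_C$ and $\sigma_C\colon C\to C'$ be given by Theorem \ref{thmRigid} applied to $\gamma$. For $s$ and $e$ in $C$, define
\begin{align*}
\gamma\cdot(g,C)&=(\gamma(g)g_C,\,C'),\\
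\gamma\cdot(g\langle s\rangle,C)&=(\gamma(g)g_C\langle\sigma_C(s)\rangle,\,C'),\\
\gamma\cdot gA_e&=\gamma(g)g_CA_{\sigma_C(e)}.
\end{align*}
The last coset does not depend on the choice of $C$, because it is determined by its stabiliser $\gamma(gA_eg^{-1})$. By the uniqueness in Theorem \ref{thmRigid}, these formulas define a compatible action of $\Aut(A)$ on $\widehat X$ by type-preserving isometries. They also induce one on $\mathcal S$. If $\gamma$ preserves $X_C$, then $\gamma|_{A_C}\in\Aut_C(A_C)$, and it acts on $X_C$ as in \cite{JV}.

\subsection{Automorphisms acting elliptically}

Here we assume that the fixed set $Y$ of $\gamma$ is non-empty and is not a single type $2$ vertex. It is a convex $G$-invariant subcomplex of $\widehat X$. We begin by recording the local picture, which is read directly from the formulas above.

Suppose that $p=(g\langle s\rangle,C)$ is fixed. Then $\sigma_C$ preserves $C$ and fixes $s$, and $\gamma(g)g_C=gs^k$ for an integer $k$, which we call the \emph{shift}. Comparing heights gives
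\begin{equation}\label{eqShift}
k=ht(g_C)+(\eps-1)\,ht(g).
\end{equation}
The type $0$ neighbours of $p$ are permuted by
\begin{equation}\label{eqChambers}
(gs^i,C)\longmapsto(gs^{\eps i+k},C).
\end{equation}
If a type $2$ neighbour $gA_{st}$ is fixed, then $\sigma_C$ also fixes $t$. After conjugating by $g$, the automorphism induced on $A_{st}$ is $\varphi_{s^k}$ if $\eps=1$, and $\varphi_{s^k}\iota$ if $\eps=-1$.

Suppose instead that $(g,C)$ is fixed. Then $\gamma$ sends $gsg^{-1}$ to $g\sigma_C(s)^\eps g^{-1}$ for each $s\in V(C)$. In particular, it has order at most $2$ on the stabiliser of each fixed type $2$ neighbour.

\subsubsection{Elliptic automorphisms of sign $1$}

\begin{lemma}\label{lemShift}
Suppose that $\eps=1$ and that some fixed type $1$ vertex $p$ has shift $k\neq0$. Let $r$ be the reflection fixing $p$. Then $G=\langle r\rangle\times F$, with $F$ free of rank at most $\beta(\Gamma)-1$, and $r$ is the only reflection in $G$.
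\end{lemma}

\begin{proof}
By \eqref{eqChambers}, each fixed neighbour $v$ of $p$ has type $2$. On $\Stab(v)$ the automorphism $\gamma$ is $\varphi_{r^k}$, which has infinite order. So $v$ has no fixed neighbour of type $0$, or of type $1$ and shift $0$. If $p'$ is a fixed type $1$ neighbour of $v$, then its reflection is fixed by $\gamma$. That reflection commutes with $r^k$, so it equals $r$ by Lemma \ref{lemCommute}.

As $Y$ is connected, all its type $1$ vertices have stabiliser $\langle r\rangle$. Hence $r\in G\leq\Cent(r)$. It follows that $G=\langle r\rangle\times F$, where $F$ is the subgroup fixed by $\gamma$ in the free group $\Cent(r)\cap\ker(ht)$. The bound follows from Lemma \ref{lemFacts} and \cite{BH92}, and the last claim from Lemma \ref{lemCommute}.
\end{proof}

\begin{lemma}\label{lemNoShift}
Suppose that $\eps=1$ and that all shifts are $0$. Then $G\cong A_{\Gamma'}*F$ for an induced subgraph $\Gamma'$ and a free group $F$, and $G$ has an adapted generating set with at most $n\leq\beta(\Gamma)$ elements.
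\end{lemma}

\begin{proof}
By \eqref{eqChambers}, each vertex and each edge of $Y$ lies in the closed star of a fixed type $0$ vertex. So any two fixed type $0$ vertices are joined by a chain of such vertices, in which consecutive terms have a common fixed neighbour. We may assume that some $(1,C_0)$ is fixed.

\case{Claim:} If $(1,C)$ and $(x,C')$ are fixed and have a common fixed neighbour, then $x\in G\cap A_C$.

\case{Proof of the Claim:} If the neighbour has type $1$, then $x$ is a power of a generator fixed by $\gamma$. Otherwise the neighbour is some $A_{st}$, and $x\in A_{st}$. The automorphism $\gamma$ permutes each of the pairs $\{s,t\}$ and $\{xsx^{-1},xtx^{-1}\}$. Each of the two permutations is trivial exactly when $\gamma$ is trivial on $A_{st}$, so they agree. Hence $x^{-1}\gamma(x)$ is central in $A_{st}$. It has height $0$, so it is trivial. This proves the Claim.
\smallskip

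Let $\Theta$ be the subgraph induced by the vertices of all chunks $C$ for which $(1,C)$ is fixed. Then $\gamma$ restricts to a graph automorphism $\sigma$ of $A_\Theta$. By the Claim and induction along chains, every fixed type $0$ vertex is of the form $(g,C)$ with $g\in G\cap A_\Theta$ and $(1,C)$ fixed. Applying this to $(g,C_0)$ for $g\in G$, we obtain $G\leq A_\Theta$.

So $G$ is the fixed subgroup of $\sigma$. By \cite{Cri00} or \cite[Corollary 4.12]{JV}, we have $G=A_{\Gamma'}*F$. Here $\Gamma'$ is spanned by the vertices that $\sigma$ fixes, and $F$ is free on the elements $\Delta_{st}$ for the edges $st$ that $\sigma$ flips. This generating set has at most $n$ elements.

A reflection in $G$ is elliptic and preserves $Y$, so it fixes a vertex of $Y$. Up to conjugation in $G$, this vertex is a neighbour of some fixed $(1,C)$. Its stabiliser in $G$ is $\langle s\rangle$ or $A_{st}$, with $s,t\in V(\Gamma')$, or else $\langle\Delta_{st}\rangle$. The last group has no element of height $1$. So the generating set is adapted.
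\end{proof}

\subsubsection{Elliptic automorphisms of sign $-1$}

\begin{lemma}\label{lemInversion}
If $\eps=-1$, then $G$ is free of rank at most $|E(\Gamma)|-1$.
\end{lemma}

\begin{proof}
We have $G\leq\ker(ht)$, so only type $2$ vertices can have non-trivial stabilisers in $G$. These stabilisers are cyclic by Proposition \ref{propDihedral}.

By \eqref{eqChambers}, a fixed type $1$ vertex has one fixed type $0$ neighbour if its shift is even, and none otherwise. So in each triangle of $Y$, the edge opposite the type $0$ vertex lies in no other triangle of $Y$. Collapsing every triangle from this edge yields a $G$-invariant tree $Y'$ with trivial edge stabilisers. Thus $G$ is free, of rank $b_1(Y'/G)+\nu$, where $\nu$ is the number of orbits of vertices with non-trivial stabiliser.

The next observation extends an argument from \cite[Lemma 4.22]{JV}. Let $y$ and $gy$ be points of $Y$ that are not type $2$ vertices. Then $\Stab(y)$ is trivial or is generated by a reflection, and it contains $g^{-1}\gamma(g)$. In the second case we may assume $ht(g)=0$ without changing $gy$. In both cases we get $g^{-1}\gamma(g)=1$. So $y$ and $gy$ are in the same $G$-orbit.

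It follows that $Y'/G\to\widehat X/A$ is injective on edges, and so $b_1(Y'/G)$ is at most the first Betti number of the image. Now $\widehat X/A$ is a tree of cones $K_C$ glued along points. We use \eqref{eqShift}, and the fact that $ht(g_C)=2\,ht(g)$ when $(g,C)$ is fixed. If $ht(g_C)$ is odd, the part of the image in $K_C$ lies in $C_{bar}$. If $ht(g_C)$ is even, it lies in the union of the edges at the apex. Therefore
$$b_1(Y'/G)\leq\sum_C b_1(C)=|E(\Gamma)|-n+1.$$

Finally, let $v$ be a vertex of $Y$ with non-trivial stabiliser in $G$. By Proposition \ref{propDihedral}(3), it has no fixed neighbour of type $1$. So it has a fixed neighbour $(g,C)$, and it corresponds to an edge of $C$ flipped by $\sigma_C$. For each $C$, these type $0$ vertices form at most one $G$-orbit, and the flipped edges are disjoint. Hence
$$\nu\leq\sum_C\left\lfloor |V(C)|/2\right\rfloor\leq\sum_C(|V(C)|-2)=n-2.$$
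Adding the two estimates gives the result.
\end{proof}

\subsection{Automorphisms acting hyperbolically}

\begin{lemma}\label{lemHyperbolic}
Suppose that $\gamma$ is hyperbolic on $\widehat X$. Then $G$ is free abelian of rank at most $2$ or is isomorphic to $A_4$, and it has an adapted generating set with at most two elements. If $\eps=-1$, then $G$ is cyclic.
\end{lemma}

\begin{proof}
\case{Case 1: $\gamma$ is hyperbolic on $\mathcal S$.} Then $G$ acts by translations on the axis. The kernel of this action lies in two distinct dihedral parabolic subgroups, hence in $\langle r\rangle$ for some reflection $r$. By comparing heights, the kernel is central in $G$, and it is trivial if $\eps=-1$. The result follows.

\case{Case 2: $\gamma$ is elliptic on $\mathcal S$.} It fixes no type $2$ vertex, so it fixes a unique vertex of $\mathcal S$, which we may take to be $A_C$. Then $G\leq A_C$, and $\gamma|_{A_C}\in\Aut_C(A_C)$ is hyperbolic on $X_C$. By \cite[Theorem 4.25]{JV}, $G\cong\Z$ if $\eps=-1$. If $\eps=1$, then $G$ is isomorphic to $\Z$ or $\Z^2$, or is conjugate to $H=\langle b,abc\rangle\cong A_4$ for a triangle $abc$ with all coefficients equal to $3$.

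The set $\{b,b^{-1}abc\}$ is a standard generating set of $H$, and we check that it is adapted. The centre of $H$ is generated by the hyperbolic element $z=(abc)^2$. The minimal set of $z$ is the product of a line with the Bass--Serre tree of $H/\langle z\rangle=\langle \bar b\rangle*\langle\overline{abc}\rangle$ \cite[Proposition 2.26]{JV}. A reflection in $H$ fixes a point of this minimal set, so it is conjugate in $H$ to some $b^iz^j$ or $(abc)^j$. Among these elements only the powers of $b$ are elliptic, and only $b$ has height $1$.
\end{proof}

\section{Fixed Subgroups of Large-Type Artin Groups}\label{secGeneral}

We now allow separating vertices. As before, $\gamma\in\Aut(A)$ has sign $\eps$ and $G=\Fix(\gamma)$. A \emph{block parabolic} is a conjugate $P$ of $A_B$ for some block $B$. We write $G_P=G\cap P$.

\begin{theorem}\label{thmGeneral}
The group $G$ is an Artin group of rank at most $\beta(\Gamma)$, and one of the following holds.
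\begin{enumerate}
\item $G$ is free.
\item $G=G_P$ for a $\gamma$-invariant block parabolic $P$.
\item $G$ is the fundamental group of a finite tree of groups whose edge groups are generated by reflections. The vertex groups are groups $G_P$ with $P$ invariant, at most one for each block, and groups $\langle r\rangle\times F_r$ with $r$ a reflection and $F_r$ free. Each edge group is generated by a standard generator of both adjacent vertex groups.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{subsecProof}.

\subsection{Preliminaries}

Let $\mathcal B$ be the Bass--Serre tree of the decomposition of $A$ along blocks and separating vertices. Each edge stabiliser is generated by a reflection. So each block parabolic fixes exactly one vertex, and we identify the two. In particular, block parabolics are self-normalising, and distinct blocks give non-conjugate subgroups. Two distinct block parabolics intersect trivially or in some $\langle r\rangle$.

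A reflection $r$ fixes a subtree $\mathcal B^r$. If $r$ lies in $P$, then either $\mathcal B^r=\{P\}$ or $r$ fixes an edge at $P$. In both cases $r$ is conjugate in $P$ to a standard generator of $P$. So when $P$ is invariant, Theorem \ref{thmBlock} or Proposition \ref{propDihedral} gives an adapted generating set of $G_P$ with at most $\beta(B)$ elements.

The next lemma is due to Jones, Mangioni and Sartori \cite{JMS}. It also follows quickly from Theorem \ref{thmRigid}.

\begin{lemma}\label{lemBlocks}
An isomorphism $\phi$ as in Theorem \ref{thmRigid} induces a bijection between block parabolics.
\end{lemma}

\begin{proof}
A dihedral parabolic subgroup lies in exactly one block parabolic. Any two chunks of a block are joined by a chain of chunks in which consecutive ones share an edge. By Theorem \ref{thmRigid} and Lemma \ref{lemSign}, $\phi$ therefore maps each block parabolic into a block parabolic. The same holds for $\phi^{-1}$, and no block parabolic properly contains another.
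\end{proof}

Let $\mathcal T$ be the bipartite graph on the reflections and the block parabolics, in which $r$ is joined to $P$ if $r\in P$. The subtrees $\mathcal B^r$ partition the edges of $\mathcal B$, and two of them can meet only in a block parabolic. So $\mathcal T$ is connected, and an embedded cycle in it would give a closed path in $\mathcal B$ without backtracking. Hence $\mathcal T$ is a tree. Apart from some leaves, it is the tree of cylinders of $\mathcal B$ \cite{GL}. By Lemmas \ref{lemSign} and \ref{lemBlocks}, $\Aut(A)$ acts compatibly on $\mathcal T$, with $\gamma\cdot r=\gamma(r)^\eps$. We write $\mathcal T^\gamma$ for the fixed subtree.

Put $N=\ker\chi$, and let $q$ be the number of blocks. Each edge stabiliser of $\mathcal B$ maps isomorphically onto $\Z$ under $\chi$. So $N$ acts on $\mathcal B$ with trivial edge stabilisers and with the same quotient as $A$. This shows that $N$ is the free product of the $q$ non-cyclic groups $N\cap A_B$.

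\begin{lemma}\label{lemCount}
Let $J$ be the set of $(G\cap N)$-conjugacy classes of block parabolics $P$ with $G_P\cap N\neq\{1\}$. All such $P$ are $\gamma$-invariant. The group $G\cap N$ is the free product of groups $G_P\cap N$, one for each class in $J$, and of a free group $F$. Moreover $|J|+\rk(F)\leq q$.
\end{lemma}

\begin{proof}
If $\gamma(P)\neq P$, then $G_P\cap N\leq P\cap\gamma(P)\cap N=\{1\}$. The conjugates of the free factors of $N$ are the groups $P\cap N$, and $\gamma$ permutes them. So Theorem \ref{thmKurosh} applies to $\gamma|_N$.
\end{proof}

\begin{lemma}\label{lemRetract}
Two $\gamma$-invariant block parabolics that are conjugate in $A$ are conjugate in $G$. If $\mathcal T^\gamma$ is non-empty, then $\mathcal T^\gamma/G$ is a tree.
\end{lemma}

\begin{proof}
Let $P$ be an invariant conjugate of $A_B$, and let $M$ be the normal closure of the groups $N\cap A_{B'}$ with $B'\neq B$. Killing $M$ collapses every other block parabolic to a cyclic group, so $A=M\rtimes P$. Let $\rho\colon A\to P$ be the projection. Since $\gamma$ preserves both $M$ and $P$, it commutes with $\rho$. In particular $\rho(G)=G_P$.

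Suppose that $gPg^{-1}$ is invariant. Then $g^{-1}\gamma(g)$ normalises $P$, so it lies in $P$ and equals its own image $\rho(g)^{-1}\gamma(\rho(g))$. This says that $g\rho(g)^{-1}\in G$, which proves the first statement.

Now suppose that $\mathcal T^\gamma/G$ contains an embedded cycle. Lift it to a path
$$P,\ r_1,\ P_1,\ \dots,\ P_{l-1},\ r_l,\ gPg^{-1}$$
with $g\in G$. The reflections $r_1$ and $r'=g^{-1}r_lg$ of $P$ are not conjugate under $G_P$, because they give distinct edges of the quotient. By the first statement, no $P_i$ is conjugate to $P$. So $r_i^{-1}r_{i+1}\in N\cap P_i\leq M$, and
$$r_1=\rho(r_1)=\rho(r_l)=\rho(g)\,r'\rho(g)^{-1}.$$
As $\rho(g)\in G_P$, this is a contradiction.
\end{proof}

\subsection{Connected graphs}\label{subsecProof}

\begin{proof}[Proof of Theorem \ref{thmGeneral}]
\case{Case 1: $\gamma$ is hyperbolic on $\mathcal T$.} The axis contains a segment $P,r,P',r',P''$, whose pointwise stabiliser lies in $\langle r\rangle\cap\langle r'\rangle=\{1\}$. So $G$ acts faithfully by translations on a line, and it is cyclic.

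\case{Case 2: $\mathcal T^\gamma$ is a single block parabolic $P$.} Then $G=G_P$, which has rank at most $\beta(B)\leq\beta(\Gamma)$.
\smallskip

In the remaining cases, every invariant block parabolic contains a reflection that belongs to $\mathcal T^\gamma$. By Lemmas \ref{lemCount} and \ref{lemRetract}, together with this remark when $\eps=1$, the classes in $J$ correspond to distinct blocks. Since $\beta(B)\geq2$ for every block, Lemma \ref{lemCount} gives
\begin{equation}\label{eqBound}
\rk(F)+\sum_{B\in J}(\beta(B)-1)\ \leq\ \sum_B(\beta(B)-1)\ =\ \beta(\Gamma)-1.
\end{equation}

\case{Case 3: $\mathcal T^\gamma$ contains a reflection and $\eps=-1$.} Then $G\leq N$. By Theorem \ref{thmBlock} and Proposition \ref{propDihedral}(2), each factor $G_P$ in Lemma \ref{lemCount} is free of rank at most $\beta(B)-1$. So $G$ is free, of rank at most $\beta(\Gamma)-1$ by \eqref{eqBound}.

\case{Case 4: $\mathcal T^\gamma$ contains a reflection and $\eps=1$.} The reflections in $\mathcal T^\gamma$ are those that belong to $G$. The stabiliser in $G$ of such a reflection $r$ is $G_r=\langle r\rangle\times(G_r\cap N)$. The group $G_r\cap N$ acts on $\mathcal B^r$ with trivial edge stabilisers. By Lemma \ref{lemCount}, only invariant block parabolics can have non-trivial stabilisers. Hence there are a free group $F_r$, and representatives $P_1,\dots,P_l$ of the $G_r$-orbits of neighbours of $r$ in $\mathcal T^\gamma$, such that
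$$G_r\cap N=F_r*(G_r\cap P_1\cap N)*\dots*(G_r\cap P_l\cap N).$$
Equivalently,
\begin{equation}\label{eqCylinder}
G_r=(\langle r\rangle\times F_r)*_{\langle r\rangle}(G_r\cap P_1)*_{\langle r\rangle}\dots*_{\langle r\rangle}(G_r\cap P_l).
\end{equation}
After conjugating this decomposition, any one prescribed neighbour can be taken to be among the $P_i$.

We lift the tree $\mathcal T^\gamma/G$ to a subtree $L$ of $\mathcal T^\gamma$, working outwards from a reflection. At a reflection $r$, we take the $P_i$ of \eqref{eqCylinder} as its neighbours in $L$. On reaching a block parabolic $P$ from a reflection $r$, we choose an adapted generating set $\Sigma_P$ of $G_P$, conjugated so as to contain $r$. The edges of the quotient at $P$ correspond to the conjugacy classes of reflections in $G_P$, so we can lift them to reflections in $\Sigma_P$. The resulting tree $L$ is finite.

The group $G$ is the fundamental group of the tree of groups over $L$. Substitute \eqref{eqCylinder} for each $G_r$, and absorb each edge group $G_r\cap P_i$ into $G_{P_i}$. This gives the decomposition in point 3 of the theorem. So $G$ is an Artin group. Its graph is obtained by gluing the graphs of the $G_P$ along the vertices $r$, and attaching $\rk(F_r)$ leaves with coefficient $2$ at each $r$. The number of vertices is
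$$1+\sum_{P\in L}(|\Sigma_P|-1)+\sum_{r\in L}\rk(F_r).$$

It remains to bound this number. Taking the kernel of $\chi$ in our decomposition shows that $G\cap N$ is the free product of the $G_P\cap N$ and the $F_r$, for $P$ and $r$ in $L$. Both $F$ and the free product of the $F_r$ are isomorphic to the quotient of $G\cap N$ by the normal closure of the $G_P\cap N$. So $\sum\rk(F_r)=\rk(F)$. If $G_P\cap N$ is trivial, then $G_P\cong\Z$ and $|\Sigma_P|=1$. The other $P\in L$ represent $J$ and satisfy $|\Sigma_P|\leq\beta(B)$. By \eqref{eqBound}, there are at most $\beta(\Gamma)$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Points 2 and 3, and the bound in point 1, follow from Theorems \ref{thmBlock} and \ref{thmGeneral} and Proposition \ref{propDihedral}. Each coefficient of the resulting Artin group is $2$, $4$ or a coefficient of $\Gamma$, which gives point 4. If the odd edges connect all the vertices, then $\Fix(\varphi_s)=\langle s\rangle\times F_s$ has abelianisation of rank $\beta(\Gamma)$, by Lemma \ref{lemFacts}.
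\end{proof}

\begin{example}\label{exNew}
Let $\Gamma$ be the path $a,b,c$ with both coefficients equal to $3$. Let $\gamma$ fix $a$ and $b$, and send $c$ to $bcb^{-1}$. Both standard block parabolics are invariant and contribute to $J$, so all the $F_r$ are trivial and
$$\Fix(\gamma)=A_{ab}*_{\langle b\rangle}\langle b,z_{bc}\rangle.$$
This is the Artin group of a path with coefficients $3$ and $2$. It is centreless and freely indecomposable, with abelianisation $\Z^2$. So it is not on the list of Theorem \ref{thmMain}(2).
\end{example}

\subsection{Arbitrary graphs}

\begin{proof}[Proof of Theorem \ref{thmAll}]
The group $A_\Gamma$ is the free product of the Artin groups of the components of $\Gamma$, and these are freely indecomposable \cite{Cri05}. The Artin group of an even edge has an automorphism whose fixed subgroup is not finitely generated \cite[Example 3.3]{JV}. Extend it by the identity on the other components. By normal forms, the new fixed subgroup contains the old one as a free factor, so it is not finitely generated either.

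Suppose now that no component is an even edge, and that the largest component has $k$ vertices. Then there are at most $n-k+1$ components. By Theorem \ref{thmKurosh}, $\Fix(\gamma)$ is a free product of at most $n-k+1$ groups. Each of them is cyclic, or is a non-trivial intersection of $\Fix(\gamma)$ with a conjugate $P$ of a non-cyclic factor. In the second case $P$ meets $\gamma(P)$ non-trivially, so it is invariant. The intersection is then an Artin group of rank at most $k^2-2k+2$. This follows from Theorem \ref{thmMain}, or from \cite[Theorem 3.5]{JV} if the component is an odd edge. The bound follows.

We now realise each term of the maximum. For $k=1$, take the identity of a free group. For $k\geq2$, let $P$ be the Artin group of the complete graph on $k$ vertices with all coefficients equal to $3$, and let $s$ be a vertex. Consider
$$A_\Gamma=P*\langle t_1\rangle*\dots*\langle t_{n-k}\rangle,\qquad\gamma|_P=\varphi_s,\qquad\gamma(t_i)=t_is^i,$$
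and set $t_0=1$. The fixed subgroup meets $t_iPt_i^{-1}$ in $t_i\Cent_P(s)t_i^{-1}$, for each $0\leq i\leq n-k$. No two of these subgroups are conjugate in $\Fix(\gamma)$. Indeed, if $gt_i=t_jx$ with $g\in\Fix(\gamma)$ and $x\in P$, then applying $\gamma$ gives $xs^i=s^{j+1}xs^{-1}$, and so $i=j$ by heights. By Theorem \ref{thmKurosh}, $\Fix(\gamma)$ is a free product of $n-k+1$ copies of $\Cent_P(s)$. Its abelianisation has rank $(n-k+1)(k^2-2k+2)$.
\end{proof}

\section{Geometrically Characterising the Generators of a Chunk}\label{secRigid}

This section is devoted to Theorem \ref{thmRigid}. All homology has coefficients in $\Z/2$, and we identify a closed path in a graph with its homology class.

\subsection{Essential cycles}

Let $I_\Gamma$ be the bipartite graph on the reflections and the type $2$ vertices of $X_\Gamma$, in which $r$ is joined to $v$ if $v\in T_r$. Versions of this graph appear in \cite{Cri05,HOV}. By Lemma \ref{lemSign}, an isomorphism $A_\Gamma\to A_\Lambda$ induces an isomorphism $I_\Gamma\to I_\Lambda$ that sends reflections to reflections.

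\begin{definition}
A \emph{cycle} is an embedded closed path. Its \emph{length} is its number of vertices if it lies in $\Gamma$, and its number of reflections if it lies in $I_\Gamma$. A cycle is \emph{essential} if it is not a sum of shorter cycles.
\end{definition}

In both graphs all cycles have length at least $3$. Every closed path is a sum of essential cycles that are no longer than it. An essential cycle of $\Gamma$ has no chord.

Let $X^{ess}$ be the union of the standard trees of all reflections. Sending each type $1$ vertex to its reflection defines a graph map $\pi\colon X^{ess}\to I_\Gamma$. We view a cycle $c$ of $\Gamma$ as a cycle in $\Gamma_{bar}\cap X^{ess}$, and we call the cycles $\pi(gc)$, for $g\in A$, \emph{standard}.

\begin{lemma}\label{lemInjective}
The map $\pi$ is injective on first homology.
\end{lemma}

\begin{proof}
Let $w$ be a class with $\pi(w)=0$, and let $w_r$ be its part in $T_r$. The boundary of $w_r$ vanishes at type $1$ vertices, since these lie in a single standard tree. Its coefficient at a type $2$ vertex $v$ is the coefficient of the edge $(r,v)$ in $\pi(w)$, so it vanishes there too. As $T_r$ is a tree, $w_r=0$.
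\end{proof}

\begin{proposition}\label{propEssential}
Let $c$ be an essential cycle of $I_\Gamma$, of length $k$.
\begin{enumerate}
\item The cycle $c$ is a sum of standard cycles of length at most $k$.
\item If $k\geq4$, then $c$ is standard.
\item If $k=3$, then the reflections of $c$ lie in $gA_\Theta g^{-1}$, for some triangle $\Theta$ of $\Gamma$ and some $g\in A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $c=(r_1,v_1,\dots,r_k,v_k)$. Let $\ell$ be the loop in $X^{ess}$ whose $i$-th side is the segment of $T_{r_i}$ from $v_{i-1}$ to $v_i$. Then $\pi(\ell)=c$ in homology. We call the $v_i$ the \emph{corners} of $\ell$.

\case{Step 1: $\ell$ is embedded.} Consecutive sides meet only at their common corner. If two non-consecutive sides met, they would do so at a type $2$ vertex $w$, adjacent in $I_\Gamma$ to some $r_i$ and $r_j$ with $2\leq j-i\leq k-2$. Cutting $c$ along the path $r_i,w,r_j$ would express it as a sum of two closed paths, of lengths $j-i+1$ and $k-(j-i)+1$. Both are less than $k$, which contradicts $c$ being essential.

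\case{Step 2: A curvature count.} As $X_\Gamma$ is simply connected, $\ell$ bounds a reduced disc diagram $\mathbb D\to X_\Gamma$ (see \cite{MW}). By Step 1, $\mathbb D$ is a topological disc. Being reduced means that the link of each vertex of $\mathbb D$ maps to a path without backtracking.

Each type $0$ vertex $u$ of $\mathbb D$ is interior. Its link maps to $g_uc_u$, where $g_u\in A$ and $c_u$ is a closed path in $\Gamma$ without backtracking, of some length $k_u\geq3$. Every triangle has exactly one type $0$ vertex, so
\begin{equation}\label{eqSum}
\ell=\sum_u g_uc_u.
\end{equation}

Give each triangle the angles $\pi/3$, $\pi/2$ and $\pi/6$ at its vertices of types $0$, $1$ and $2$ respectively, regardless of the coefficients. The curvature of a vertex is $2\pi$ minus its total angle if it is interior, and $\pi$ minus its total angle otherwise. We estimate these curvatures.
\begin{itemize}
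\item A type $0$ vertex $u$ lies in $2k_u$ triangles, so its curvature is $-\frac{2\pi}{3}(k_u-3)$.
\item A type $1$ vertex has a bipartite link. It lies in at least $4$ triangles if it is interior, and in at least $2$ otherwise. So its curvature is at most $0$.
\item An interior type $2$ vertex lies in at least $12$ triangles, by Lemma \ref{lemFacts}(1). So its curvature is at most $0$.
\item Consider a type $2$ vertex on the boundary that is not a corner. Its link maps to a path $\omega$ whose two endpoints lie in the same tree $T_r$. The path $r\omega$ has the same endpoints, and it differs from $\omega$ because $r$ fixes no type $0$ vertex. So $\omega\cup r\omega$ contains a cycle, which has at least $12$ edges. Hence $\omega$ has at least $6$ edges, and the curvature is at most $0$.
\item A corner lies in at least $2$ triangles, so its curvature is at most $2\pi/3$.
\end{itemize}
By the combinatorial Gauss--Bonnet formula \cite{MW}, the curvatures add up to $2\pi$. Therefore
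\begin{equation}\label{eqGB}
\sum_u(k_u-3)\leq k-3.
\end{equation}
In particular $k_u\leq k$ for all $u$. Together with \eqref{eqSum}, this proves point 1.

\case{Step 3: The case of equality.} As $c$ is essential, there is a vertex $u_0$ such that $c_{u_0}$ is not a sum of cycles of length less than $k$. So $c_{u_0}$ is an essential cycle of length $k$. Hence \eqref{eqGB} is an equality, we have $k_u=3$ for all $u\neq u_0$, and every type $1$ vertex has curvature $0$.

Thus a type $1$ vertex on the boundary lies in exactly two triangles, and both its edges towards type $2$ vertices lie in $\partial\mathbb D$. An interior type $1$ vertex lies in exactly four triangles. It has two distinct type $0$ neighbours $u$ and $u'$, and for some $s\in V(\Gamma)$:
\begin{equation}\label{eqShare}
g_{u'}\in g_u\langle s\rangle,\quad\text{and $c_u$, $c_{u'}$ share a subpath $t,s,t'$ with $t\neq t'$.}
\end{equation}

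Suppose that $k\geq4$. If $u_0$ had an interior type $1$ neighbour, then \eqref{eqShare} would give a triangle $c_{u'}$ containing three consecutive vertices of $c_{u_0}$. Its third edge would be a chord of $c_{u_0}$, which is impossible. So the whole link of $u_0$ lies in $\partial\mathbb D$. Hence $\ell=g_{u_0}c_{u_0}$, and $c$ is standard.

Suppose that $k=3$. Then every $c_u$ is a triangle. Any two triangles of the disc $\mathbb D$ are connected by crossing interior edges. So by \eqref{eqShare}, all the $c_u$ are the same triangle $\Theta$, and all the $g_u$ lie in one coset $gA_\Theta$. Each $r_i$ is of the form $g_usg_u^{-1}$ with $s\in V(\Theta)$, which proves point 3.
\end{proof}

\begin{corollary}\label{corEssential}
If $c$ is an essential cycle of $\Gamma$, then $\pi(c)$ is an essential cycle of $I_\Gamma$.
\end{corollary}

\begin{proof}
Otherwise $\pi(c)$ is a sum of shorter essential cycles. By Proposition \ref{propEssential}(1), it is then a sum of shorter standard cycles $\pi(g_ic_i)$. Lemma \ref{lemInjective} gives $c=\sum g_ic_i$ in $X^{ess}$. Projecting to the quotient by $A$, we obtain $c=\sum c_i$ in $\Gamma$, a contradiction.
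\end{proof}

From now on $\phi\colon A_\Gamma\to A_\Lambda$ is as in Theorem \ref{thmRigid}. After composing it with the global inversion if necessary, we assume that its sign is $1$.

\begin{lemma}\label{lemCycle}
For every essential cycle $c$ of $\Gamma$, there is $g_c\in A_\Lambda$ such that $g_c^{-1}\phi(s)g_c\in V(\Lambda)$ for all vertices $s$ of $c$.
\end{lemma}

\begin{proof}
By Corollary \ref{corEssential}, the image of $\pi(c)$ in $I_\Lambda$ is essential. If $c$ has length at least $4$, we conclude by Proposition \ref{propEssential}(2).

Let $c$ be a triangle. By Proposition \ref{propEssential}(3), $\phi(A_c)\leq P$ for a conjugate $P$ of some $A_\Theta$, where $\Theta$ is a triangle. In the same way $\phi^{-1}(P)\leq Q$, where $Q$ is a parabolic subgroup of $A_\Gamma$ coming from a triangle. By \cite{BP}, a parabolic subgroup contained in $Q$ is a parabolic subgroup of $Q$. The proper ones are elliptic in $X_\Gamma$ and $A_c$ is not, so $A_c=Q$. Hence $\phi(A_c)=P$.

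Since $\phi$ matches up the conjugacy classes of dihedral parabolic subgroups of $A_c$ and $P$, the triangles $c$ and $\Theta$ have the same coefficients. They are therefore isomorphic as labelled graphs. By \cite[Theorem A]{Vas23}, every automorphism of $A_\Theta$ lies in $\Aut_\Theta(A_\Theta)$. As $\phi$ has sign $1$, the result follows.
\end{proof}

\subsection{From cycles to chunks}

It remains to show that $g_c$ is constant on each chunk. The corresponding step in \cite{BMV} uses all induced cycles. We only control the essential ones, so we argue homologically.

Say that $g\in A_\Lambda$ \emph{carries} a set of vertices of $\Gamma$ if $s_g:=g^{-1}\phi(s)g$ is a vertex of $\Lambda$ for each $s$ in the set. In that case $s\mapsto s_g$ preserves adjacency, non-adjacency and coefficients, because these can be read from the relations that two generators satisfy. If $g$ carries $s$, we write $p(g,s)=gv_{s_g}$, which is a type $1$ vertex of $T_{\phi(s)}$. If $g$ carries an edge $e=st$, then $p(g,s)$ is adjacent to the type $2$ vertex $w_e$ fixed by $\phi(A_e)$.

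\begin{lemma}\label{lemChamber}
If $g$ and $h$ both carry an edge $st$, and $p(g,s)=p(h,s)$, then $g=h$. In particular, at most one element carries a given path with three distinct vertices.
\end{lemma}

\begin{proof}
We have $s_g=s_h$ and $h=gs_g^i$ for some $i$. Both $gv_{s_gt_g}$ and $hv_{s_ht_h}$ are equal to $w_{st}$, so $t_g=t_h$. Thus $s_g^i$ commutes with $t_g$, and $i=0$ by Lemma \ref{lemCommute}. If $g$ and $h$ carry a path $t,s,t'$, then $p(g,s)$ and $p(h,s)$ are both adjacent to $w_{st}$ and $w_{st'}$ in the tree $T_{\phi(s)}$. So they are equal.
\end{proof}

\begin{proposition}\label{propGlue}
Every chunk $C$ of $\Gamma$ with at least $3$ vertices is carried by a single element.
\end{proposition}

\begin{proof}
Essential cycles of $\Gamma$ span $H_1(\Gamma)$, and each of them lies in a chunk. So those that lie in $C$ span $H_1(C)$. On these cycles, consider the equivalence relation generated by declaring $c\sim c'$ when they share an edge and $g_c=g_{c'}$. The union of the cycles in a class $\kappa$ is a connected subgraph $C_\kappa$, carried by one element $g_\kappa$.

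Let $\mathcal G$ be the bipartite graph on the classes $\kappa$ and the edges $e$ of $C$, in which $\kappa$ is joined to $e$ if $e\subseteq C_\kappa$. For $s\in V(C)$, let $\mathcal G_s$ be the subgraph spanned by the classes and edges that contain $s$.

\case{Claim 1:} Each $\mathcal G_s$ is a forest.

\case{Proof of Claim 1:} A cycle $\kappa_1,e_1,\dots,\kappa_l,e_l$ in $\mathcal G_s$ gives a closed path
$$p(g_{\kappa_1},s),\ w_{e_1},\ \dots,\ p(g_{\kappa_l},s),\ w_{e_l}$$
in the tree $T_{\phi(s)}$. This path must backtrack. The $w_{e_i}$ are distinct, so $p(g_{\kappa_i},s)=p(g_{\kappa_{i+1}},s)$ for some $i$. By Lemma \ref{lemChamber}, $g_{\kappa_i}=g_{\kappa_{i+1}}$. As both classes contain $e_i$, they are equal, which is a contradiction.

\case{Claim 2:} The graph $\mathcal G$ is a tree, and each $\mathcal G_s$ is connected.

\case{Proof of Claim 2:} Let $W$ be the complex obtained from $C_{bar}$ by attaching, for each class $\kappa$, a cone over $C_\kappa$. The $C_\kappa$ are connected and their cycles span $H_1(C)$, so $H_1(W)=0$.

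The triangles of $W$ are the triples $(s,e,\kappa)$ with $s\in e\subseteq C_\kappa$. So $W$ is also obtained from $\mathcal G$ by attaching a cone with apex $s$ over each $\mathcal G_s$. By Claim 1,
$$H_2(W,\mathcal G)\cong\bigoplus_sH_1(\mathcal G_s)=0.$$
Hence $H_1(\mathcal G)$ embeds in $H_1(W)$, and $\mathcal G$ is a forest.

Since $s$ does not separate $C$, it does not separate $W$. As $H_1(W)=0$, the Mayer--Vietoris sequence shows that the link $\mathcal G_s$ of $s$ is connected. If $s$ and $t$ are adjacent, then $\mathcal G_s$ and $\mathcal G_t$ share the vertex $st$. So $\mathcal G$ is connected, which proves Claim 2.
\smallskip

Suppose that there is more than one class. Then some edge $e$ of $C$ is joined to two classes $\kappa$ and $\kappa'$, and these lie in different components of $\mathcal G\setminus\{e\}$. For each vertex $s\notin e$, the connected graph $\mathcal G_s$ lies in a single component of $\mathcal G\setminus\{e\}$. Adjacent vertices outside $e$ determine the same component. Both $C_\kappa$ and $C_{\kappa'}$ contain a vertex outside $e$, so $e$ is a separating edge of $C$. This is impossible. Hence there is a single class $\kappa$, and $C_\kappa=C$ because $\mathcal G$ is connected.
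\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRigid}]
Let $g_C$ be the element carrying $C$, which is unique by Lemma \ref{lemChamber}. Then $\sigma_C(s)=g_C^{-1}\phi(s)g_C$ defines a label-preserving isomorphism from $C$ onto an induced subgraph of $\Lambda$. This subgraph has no separating vertex or edge, so it lies in a chunk $C'$.

Apply Proposition \ref{propGlue} to $\phi^{-1}$ and $C'$. We obtain
$$\phi^{-1}\big(g_CV(C')g_C^{-1}\big)=hV(C'')h^{-1},$$
where $h\in A_\Gamma$ and $C''$ is an induced subgraph of $\Gamma$ isomorphic to $C'$. This set contains $V(C)$. Lemma \ref{lemChamber}, applied to the identity of $A_\Gamma$, gives $h=1$. So $C\subseteq C''$, and $C=C''$ by maximality of $C$. Hence $\sigma_C(C)=C'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corRigid}]
The second statement is Theorem \ref{thmRigid} with $\Gamma=\Lambda=C$.

Chunk-rigidity is defined one component at a time. For a vertex or an edge it is already known \cite{Jon24}, so let $\Gamma$ be connected with at least $3$ vertices. Any other defining graph of $A_\Gamma$ is large-type \cite{MV}. It is also connected with at least $3$ vertices, since $A_\Gamma$ is freely indecomposable and centreless. By Theorem \ref{thmRigid}, isomorphisms preserve the parabolic subgroups of chunks with at least $3$ vertices, and these groups have finite outer automorphism groups. The remaining chunks are the blocks consisting of one edge. Their parabolic subgroups are preserved by Lemmas \ref{lemSign} and \ref{lemBlocks}, and an odd edge has finite outer automorphism group \cite{GHMR}.
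\end{proof}

\begin{thebibliography}{GHMR00}

\bibitem[AS83]{AS} K. Appel and P. Schupp, \emph{Artin groups and infinite Coxeter groups}, Invent. Math. 72 (1983).

\bibitem[BH92]{BH92} M. Bestvina and M. Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. 135 (1992).

\bibitem[BMV24]{BMV} M. Blufstein, A. Martin and N. Vaskou, \emph{Homomorphisms between XL-type Artin groups}, arXiv:2410.19091.

\bibitem[BP23]{BP} M. Blufstein and L. Paris, \emph{Parabolic subgroups inside parabolic subgroups of Artin groups}, Proc. Amer. Math. Soc. 151 (2023).

\bibitem[BrH99]{BrH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CD95]{CD} R. Charney and M. Davis, \emph{The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups}, J. Amer. Math. Soc. 8 (1995).

\bibitem[CT94]{CT} D. Collins and E. Turner, \emph{Efficient representatives for automorphisms of free products}, Michigan Math. J. 41 (1994).

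\bibitem[Cri00]{Cri00} J. Crisp, \emph{Symmetrical subgroups of Artin groups}, Adv. Math. 152 (2000).

\bibitem[Cri05]{Cri05} J. Crisp, \emph{Automorphisms and abstract commensurators of 2-dimensional Artin groups}, Geom. Topol. 9 (2005).

\bibitem[DV96]{DV} W. Dicks and E. Ventura, \emph{The group fixed by a family of injective endomorphisms of a free group}, Contemp. Math. 195, Amer. Math. Soc., 1996.

\bibitem[GHMR00]{GHMR} N. Gilbert, J. Howie, V. Metaftsis and E. Raptis, \emph{Tree actions of automorphism groups}, J. Group Theory 3 (2000).

\bibitem[GL11]{GL} V. Guirardel and G. Levitt, \emph{Trees of cylinders and canonical splittings}, Geom. Topol. 15 (2011).

\bibitem[HOV24]{HOV} J. Huang, D. Osajda and N. Vaskou, \emph{Rigidity and classification results for large-type Artin groups}, arXiv:2407.19940.

\bibitem[Jon23]{Jon23} O. Jones, \emph{Fixed points of automorphisms of torus knot groups}, arXiv:2309.10648.

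\bibitem[Jon24]{Jon24} O. Jones, \emph{Type VF for outer automorphism groups of large-type Artin groups}, arXiv:2410.17129.

\bibitem[Jon26]{Jon26} O. Jones, \emph{The cohomological dimension and subgroups of outer automorphism groups of large-type Artin groups}, arXiv:2612.17042.

\bibitem[JL25]{JL} O. Jones and A. Logan, \emph{Fixed subgroups of generalised Baumslag--Solitar groups}, arXiv:2510.12716.

\bibitem[JMS25]{JMS} O. Jones, G. Mangioni and G. Sartori, \emph{JSJ splittings for all Artin groups}, preprint, 2025.

\bibitem[JV24]{JV} O. Jones and N. Vaskou, \emph{Fixed subgroups in Artin groups}, arXiv:2407.11839.

\bibitem[vdL83]{vdL} H. van der Lek, \emph{The homotopy type of complex hyperplane complements}, PhD thesis, Nijmegen, 1983.

\bibitem[MP22]{MP} A. Martin and P. Przytycki, \emph{Acylindrical actions for two-dimensional Artin groups of hyperbolic type}, Int. Math. Res. Not. (2022).

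\bibitem[MV24]{MV} A. Martin and N. Vaskou, \emph{Characterising large-type Artin groups}, Bull. Lond. Math. Soc. (2024).

\bibitem[MW02]{MW} J. McCammond and D. Wise, \emph{Fans and ladders in small cancellation theory}, Proc. London Math. Soc. 84 (2002).

\bibitem[MO12]{MO} A. Minasyan and D. Osin, \emph{Fixed subgroups of automorphisms of relatively hyperbolic groups}, Q. J. Math. 63 (2012).

\bibitem[Syk07]{Syk} M. Sykiotis, \emph{Fixed subgroups of endomorphisms of free products}, J. Algebra 315 (2007).

\bibitem[Vas22]{Vas22} N. Vaskou, \emph{The isomorphism problem for large-type Artin groups}, arXiv:2201.08329.

\bibitem[Vas23]{Vas23} N. Vaskou, \emph{Automorphisms of large-type free-of-infinity Artin groups}, arXiv:2304.06666.

\end{thebibliography}

\end{document}
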